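\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{\bf\Large Arbitrarily many solutions of the vacuum conformal constraint equations via fixed point index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count solutions of the vacuum Einstein constraint equations in the conformal method. Take any closed Riemannian manifold of dimension $n\geq3$ without conformal Killing fields, any TT-tensor $\sigma$ and any $m\geq1$. We construct a smooth positive mean curvature for which there are at least $2^m-1$ solutions, and these persist under small perturbations of the data. If $\sigma\not\equiv0$, the same mean curvature admits no solution for large multiples of $\sigma$. The Yamabe invariant may have any sign. Multiplicity and nonexistence are also proved on all asymptotically hyperbolic and all Yamabe positive asymptotically Euclidean manifolds. The proof adapts a degree argument of Feltrin and Zanolin for superlinear indefinite ODEs.

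\smallskip
\noindent\textit{AMS Subject Classification:} 35Q76, 53C21, 83C05, 47H11.

\noindent\textit{Keywords:} Einstein constraint equations, conformal method, non-constant mean curvature, multiplicity results, nonexistence, fixed point index.
\end{abstract}

\section{Introduction}\label{s1}

Let $(M,g)$ be a Riemannian manifold of dimension $n\geq3$, let $\tau$ be a function on $M$ and let $\sigma$ be a \textit{TT-tensor}, that is, a symmetric $2$-tensor with zero trace and zero divergence. Set
\[
q:=\frac{2n}{n-2},\qquad a:=\frac{4(n-1)}{n-2}=q+2,\qquad \kappa:=\frac{n-1}{n},
\]
and, for a $1$-form $W$, let $(LW)_{ij}:=\nabla_iW_j+\nabla_jW_i-\frac2n(\dv W)g_{ij}$. This paper concerns the number of solutions $(\varphi,W)$, with $\varphi>0$, of the \textit{vacuum conformal constraint equations}
\begin{equation}\label{CE}
\begin{cases}
\,-a\Delta\varphi+\Scal\varphi+\kappa\tau^2\varphi^{q-1}=|\sigma+LW|^2\varphi^{-q-1}\\
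\,\dv LW=\kappa\varphi^q\,d\tau.
\end{cases}
\end{equation}
Each solution gives initial data for the vacuum Einstein equations, with metric $\hat g=\varphi^{q-2}g$, second fundamental form $\varphi^{-2}(\sigma+LW)+\frac{\tau}{n}\hat g$ and mean curvature $\tau$. This is the conformal method of Lichnerowicz, Choquet-Bruhat and York.

Suppose that $M$ is closed and has no conformal Killing fields, and denote by $Y(g)$ the Yamabe invariant. If $\tau>0$ is constant or nearly constant, then \eqref{CE} has exactly one solution, except when $\sigma\equiv0$ and $Y(g)\geq0$, in which case it has none \cite{ACI,Is,IM}. It is a long-standing problem to decide how much of this picture survives for a general $\tau>0$. We show that it fails for every such metric, and that the number of solutions has no upper bound. For closed manifolds our results (Theorem~\ref{main} and Proposition~\ref{stable}) give the following statement.

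\begin{theorem}\label{th1}
Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\geq3$ without nonzero conformal Killing fields. Let $\sigma$ be a smooth TT-tensor and let $m\geq1$ be an integer. Then there is a smooth function $\tau>0$ with the following properties.
\begin{itemize}
\item[$(i)$] System \eqref{CE} has at least $2^m-1$ solutions. It has at least $2^m$ if $\sigma\not\equiv0$ or $Y(g)<0$.
\item[$(ii)$] There are at least $2^m-1$ solutions for all smooth data $(g',\sigma',\tau')$ sufficiently close to $(g,\sigma,\tau)$ in $C^2\times C^0\times C^1$.
\item[$(iii)$] If $\sigma\not\equiv0$, there is no solution for the data $(g,s\sigma,\tau)$ when $|s|$ is large.
\end{itemize}
\end{theorem}

\begin{remark}
The function $\tau$ is explicit. It equals a prescribed constant outside $m$ small balls, in each of which it has one ``hump'', and $\max\tau/\min\tau$ is bounded in terms of $n$ only.

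The absence of conformal Killing fields is the usual hypothesis for non-constant $\tau$, and it is generic \cite{BCS}. Since $g$ is an arbitrary representative of its conformal class, the theorem also covers the conformal thin-sandwich method with an arbitrary lapse (cf.~\cite{Ma14}).

Theorem~\ref{main} gives $2^m$ solutions, as well as $(iii)$, on asymptotically hyperbolic manifolds (again with $\tau>0$) and on Yamabe positive asymptotically Euclidean ones. In the latter case our $\tau$ has compact support and changes sign.
\hfill$\lhd$
\end{remark}

For an example, let $(M,g)$ be a closed hyperbolic manifold, or hyperbolic space itself, and let $\sigma\equiv0$. For $\tau\equiv n$ the only solution is $(\varphi,W)=(1,0)$. After a change of $\tau$ in ten arbitrarily small balls, which keeps it positive, there are at least $1024$ solutions.

\medskip

The scheme of the proof comes from the work of Feltrin and Zanolin \cite{FZ} (see also \cite{FZ0}) on positive periodic solutions of
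\[
u''+cu'+\bigl(a^+(t)-\mu a^-(t)\bigr)g(u)=0.
\]
They measure a function separately on each of the $m$ positive humps of the weight and find two levels $r<R$ that no solution can touch. The degree is $1$ on the unbounded open set where all the measurements are below $r$. It is $0$ as soon as some of them are allowed to range up to $R$. Inclusion--exclusion then yields a solution for each way of labelling the humps as small or large. A related principle is Precup's componentwise version of Krasnosel'ski\u{\i}'s theorem \cite{Pr}. No variational structure is required, which makes the scheme suitable for \eqref{CE}.

We apply it to the map which takes a density $u$, solves the second equation of \eqref{CE} with $u$ in place of $\varphi^q$, solves the first one, and returns $\varphi^q$. Two ingredients of \cite{FZ} have to be replaced. First, there is no large negative weight to separate the humps. We separate them by making them small compared with their mutual distances. Second, the map does not preserve order, and there is no Sturm comparison to exclude the level $R$. We use instead a lower bound for the Euclidean vector equation (Lemma~\ref{linear}). It fails for a hump whose gradient lives on one spherical shell, but it holds for three overlapping shells with alternating signs. The ideas of raising $\tau$ to a large power and of testing the vector equation against a field along which $\tau$ increases are due to Dahl, Gicquaud and Humbert \cite{DGH} and Nguyen \cite{Ng1}.

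\medskip

Let us describe what is known far from constant mean curvature. Holst, Nagy and Tsogtgerel \cite{HNT} and Maxwell \cite{Ma09} proved existence for $Y(g)>0$ and small $\sigma\not\equiv0$. See \cite{CG} for a recent approach by contraction and \cite{An} for one by degree theory. For $\tau>0$, it was shown in \cite{DGH} that \eqref{CE} is solvable unless a certain limit equation has a nonzero solution. The asymptotically hyperbolic counterpart is in \cite{GS}.

The first vacuum examples of nonuniqueness were found by Maxwell \cite{Ma11,Ma15}, for symmetric data with sign-changing $\tau$ on flat tori. They include one-parameter families of solutions for exceptional data. The closest results to ours are those of Nguyen \cite{Ng1,Ng2}, who takes for $\tau$ a large power of a positive function $\xi$ satisfying
\begin{equation}\label{nguyen}
|L(d\xi/\xi)|\leq c\,|d\xi/\xi|^2 .
\end{equation}
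When $Y(g)>0$, he obtains two solutions for small $\sigma\not\equiv0$ and one for $\sigma\equiv0$. He also proves nonexistence for large $\sigma$ supported away from the critical points of $\xi$. Condition \eqref{nguyen} is very restrictive, as it forces the Hessian of $\xi$ to be a multiple of $g$ at every critical point. In their survey and numerical study, Dilts, Holst, Kozareva and Maxwell \cite[\S~1.2]{DHKM} single out as open both the Yamabe negative case and the existence of solutions of the limit equation. Premoselli and Wei \cite{PW} found infinitely many solutions in high dimensions in the presence of a scalar field, which changes the nature of the first equation. On asymptotically Euclidean manifolds, a Yamabe type obstruction is given in \cite{DI}. For radial data on Euclidean and hyperbolic space, Castillon and Nguyen \cite{CN} recently obtained solvability without assuming $\tau$ nearly constant.

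As far as we know, nonuniqueness for \eqref{CE} had not been proved for any Yamabe negative metric, nor in the two noncompact settings, and no data with $\tau>0$ had been proved to have more than two solutions.

\medskip

Section~\ref{s2} fixes the geometric hypotheses and defines $\tau$. Section~\ref{s3} turns \eqref{CE} into a fixed point problem. The main theorem is stated and proved in Section~\ref{s4}. Section~\ref{s5} treats perturbations of the data, near-constant mean curvature conditions and the limit equation. Appendix~\ref{sA} proves the facts that we need about each of the two equations taken alone.

\section{Setting and notation}\label{s2}

From now on $(M,g)$ is smooth, complete and connected, of dimension $n\geq3$, with distance $d$. We fix $\delta\in\mathopen]0,1/4]$ and assume one of the following conditions. Each of them also defines a constant $\tau_0$ and two positive weights $\rho$ and $\omega$.
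\begin{itemize}
\item[$(C)$] $M$ is closed and has no nonzero conformal Killing field. Here $\tau_0$ is any positive number and $\rho=\omega=1$.
\item[$(H)$] $M$ is the interior of a compact manifold with boundary, $\rho$ is a boundary defining function, and $\rho^2g$ extends to a smooth metric for which $|d\rho|=1$ on the boundary. Here $\tau_0=n$ and $\omega=\rho^\delta$.
\item[$(E)$] $(M,g)$ is asymptotically Euclidean: outside a compact set it consists of finitely many exteriors of balls, where $\partial^k(g-g_{\rm eucl})=O(|x|^{-\delta-k})$ for all $k\geq0$. Moreover, there is a smooth $\psi_0>0$, tending to $1$ at infinity, such that $\psi_0^{q-2}g$ is asymptotically Euclidean and scalar flat. Here $\tau_0=0$, $\rho=1/|x|$ on the ends and $\omega=\rho^{1+\delta}$.
\end{itemize}
The existence of $\psi_0$ in $(E)$ amounts to Yamabe positivity (cf.~\cite{Ma05b}). We fix a smooth TT-tensor $\sigma$ with $|\sigma|=O(\omega)$. A \textit{solution} is a smooth pair $(\varphi,W)$ with $\varphi>0$. In cases $(H)$ and $(E)$ we also require that $\varphi\to1$ at infinity and that $W$ \textit{decays}, meaning that $|W|=O(\rho^{\delta'})$ for some $\delta'>0$.

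We now define a hump. Let $\mathbf e\in\R^n$ be a unit vector and let $c_k:=2k\mathbf e$ for $k=-1,0,1$. Given $\beta\in\mathopen]0,1/2\mathclose[$, consider the shells
\[
U_k:=\{y\in\R^n\colon 1-\beta<|y-c_k|<1+\beta\},\qquad U:=U_{-1}\cup U_0\cup U_1 .
\]
The open set $U$ is connected, since $\pm\mathbf e\in U_0\cap U_{\pm1}$. Its closure lies in the interior of $B:=\{|y|\leq4\}$. Take a smooth function $\chi$ with $\chi=1$ on $[0,1-\beta]$, $\chi=0$ on $[1+\beta,+\infty\mathclose[$ and $\chi'<0$ in between, and set
\[
f(y):=\chi(|y|)-\chi(|y-c_1|)-\chi(|y-c_{-1}|).
\]
Note that $|f|\leq1$. For an odd positive integer $t$, let
\[
h:=\tau_0e^{tf}\quad\text{in cases $(C)$ and $(H)$},\qquad h:=f^{\,t}\quad\text{in case $(E)$}.
\]
In all cases $h=\tau_0$ outside a compact subset of the interior of $B$, and
\begin{equation}\label{hb}
\nabla h=b\,\nabla f,\qquad\text{where }\;b\geq t|h|\;\text{ and }\;b>0\text{ wherever }f\neq0 .
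\end{equation}
We will fix $\beta$, $\chi$ and $t$ in Section~\ref{s43}, depending only on $n$.

Let $x_1,\dots,x_m$ be distinct points of $M$. Choose $d_0\in\mathopen]0,1\mathclose[$ so that the closed balls $B[x_i,2d_0]$ are pairwise disjoint and lie in convex normal neighborhoods. Let $K$ be their union in cases $(H)$ and $(E)$, and let $K:=M$ in case $(C)$. Identify each $T_{x_i}M$ isometrically with $\R^n$. For $0<\eps<d_0/8$, put $\iota_i(y):=\exp_{x_i}(\eps y)$ and define the smooth function
\[
\tau_\eps:=h\circ\iota_i^{-1}\;\text{ on }\iota_i(B),\quad i=1,\dots,m,\qquad \tau_\eps:=\tau_0\;\text{ elsewhere}.
\]

Let $\mathcal C$ be the cone of non-negative continuous functions on $K$, with the sup-norm. We measure $u\in\mathcal C$ on the $i$-th hump in two ways. Writing $v_i:=\eps^n\,u\circ\iota_i$, we set
\[
\ell_i(u):=\int_Bv_i\,|\nabla h|\,dy,\qquad N_i(u):=\max_Bv_i .
\]
Thus $\ell_i(u)\leq c_hN_i(u)$, where $c_h:=\int_B|\nabla h|\,dy>0$. For $0<r<R$ and $\I\subseteq\{1,\dots,m\}$ we introduce, as in \cite{FZ}, the relatively open and unbounded sets
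\begin{align*}
\Omega^\I&:=\{u\in\mathcal C\colon \ell_i(u)<R\text{ for }i\in\I,\;\ \ell_i(u)<r\text{ for }i\notin\I\},\\
\Lambda^\I&:=\{u\in\mathcal C\colon r<\ell_i(u)<R\text{ for }i\in\I,\;\ \ell_i(u)<r\text{ for }i\notin\I\}.
\end{align*}
The sets $\Lambda^\I$ are pairwise disjoint. Constants denoted by $C$ never depend on $\eps$ or $u$.

\section{The abstract setting of the fixed point index}\label{s3}

Write $P:=\dv L$. The next two lemmas collect essentially standard facts, and are proved in Appendix~\ref{sA}.

\begin{lemma}\label{vector}
Let $F$ be a continuous $1$-form supported in $\bigcup_iB[x_i,d_0]$. Then $PW=F$ has a unique solution (decaying, in cases $(H)$ and $(E)$), and $\nabla W$ is locally H\"older continuous. For $x\in K$,
\begin{equation}\label{kernel}
|W(x)|\leq C\int d(x,x')^{2-n}|F(x')|\,dx',\qquad
|\nabla W(x)|\leq C\int d(x,x')^{1-n}|F(x')|\,dx',
\end{equation}
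while $|\nabla W|\leq C\rho^{3/2}\|F\|_{L^1}$ on $M\setminus K$.
\end{lemma}

\begin{lemma}\label{lich}
Let $\tau$ be smooth, with $\tau-\tau_0$ compactly supported, and with $\tau>0$ in cases $(C)$ and $(H)$. Let $w\geq0$ be locally H\"older continuous, with $w=O(\omega^2)$. Consider
\begin{equation}\label{L}
\mathcal E_w(\varphi):=-a\Delta\varphi+\Scal\varphi+\kappa\tau^2\varphi^{q-1}-w\varphi^{-q-1}=0,
\end{equation}
with $\varphi\to1$ at infinity in cases $(H)$ and $(E)$.
\begin{itemize}
\item[$(i)$] Equation \eqref{L} has a unique positive solution $\Phi(w)$, unless $(C)$ holds, $Y(g)\geq0$ and $w\equiv0$. In this exceptional case it has none, and we set $\Phi(0):=0$.
\item[$(ii)$] The map $w\mapsto\Phi(w)|_K\in\mathcal C$ is continuous for the norm $\sup|w|/\omega^2$. In case $(C)$, at each $w\not\equiv0$, it is jointly continuous in $(g,\tau,w)$ for the topology of $C^2\times C^0\times C^0$.
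\item[$(iii)$] For $x\in K$,
\[
\Phi(w)(x)^{q+2}\leq C\Bigl(1+\sup_{M\setminus K}\frac{w}{\omega^2}+\int_Kd(x,x')^{2-n}w(x')\,dx'\Bigr).
\]
The supremum is omitted in case $(C)$. The constant is independent of $w$. It depends on $\tau$ only through a positive lower bound in cases $(C)$ and $(H)$, and not at all in case $(E)$.
\end{itemize}
\end{lemma}

Given $\eps$, $s\in\R$ and $u\in\mathcal C$, let $W_u$ solve $PW_u=\kappa u\,d\tau_\eps$, and define
\[
A_u:=s\sigma+LW_u,\qquad Tu=T_{\eps,s}u:=\Phi(|A_u|^2)^q\big|_K ,
\]
where $\Phi$ refers to $\tau=\tau_\eps$. By the two lemmas, $T\colon\mathcal C\to\mathcal C$ is continuous. Moreover,
\begin{equation}\label{compact}
T\bigl(\{u\in\mathcal C\colon \max\nolimits_iN_i(u)\leq D\}\bigr)\quad\text{is relatively compact for each }D>0 .
\end{equation}
Indeed, on this set $u\,d\tau_\eps$ is uniformly bounded. Hence the tensors $LW_u$ are locally bounded in a H\"older norm, by interior estimates, and are uniformly $O(\rho^{3/2})$. Since $\rho^{3/2}/\omega\to0$ at infinity in the noncompact cases, \eqref{compact} follows from the Ascoli--Arzel\`a theorem and Lemma~\ref{lich}~$(ii)$.

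By uniqueness in the two lemmas, every solution for the data $(g,s\sigma,\tau_\eps)$ gives the fixed point $u=\varphi^q|_K$. Conversely, a fixed point $u$ gives the solution $(\Phi(|A_u|^2),W_u)$, which is smooth by elliptic regularity, unless the exceptional case of Lemma~\ref{lich} occurs. In this regard, note that
\begin{equation}\label{zero}
A_u\equiv0\quad\Longrightarrow\quad \ell_1(u)=\dots=\ell_m(u)=0\;\text{ and }\;s\sigma\equiv0,
\end{equation}
because $\dv A_u=\kappa u\,d\tau_\eps$.

We use the fixed point index $\ind(T,\mathcal O)$ relative to $\mathcal C$ (see \cite{Nu}). It is defined for every relatively open set $\mathcal O$, bounded or not, in which the fixed points of $T$ form a compact set. It is additive, it vanishes if there are no fixed points, and it equals $1$ for a constant map with value in $\mathcal O$. It is invariant under a completely continuous homotopy whose fixed points in $[0,1]\times\mathcal O$ form a compact set.

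\section{The main multiplicity result}\label{s4}

\begin{theorem}\label{main}
Assume $(C)$, $(H)$ or $(E)$, and let $\sigma$ and $x_1,\dots,x_m$ be as in Section~\ref{s2}. There exist $0<r<R$ and $\eps^*,s^*>0$ such that the following holds for $0<\eps<\eps^*$.
\begin{itemize}
\item[$(i)$] Let $|s|\leq1$. For each nonempty $\I\subseteq\{1,\dots,m\}$, system \eqref{CE} with data $(g,s\sigma,\tau_\eps)$ has a solution with $\varphi^q|_K\in\Lambda^\I$. The same is true for $\I=\emptyset$, except possibly when $(C)$ holds, $Y(g)\geq0$ and $s\sigma\equiv0$. Hence there are at least $2^m$ solutions, or $2^m-1$ in the exceptional case.
\item[$(ii)$] If $\sigma(x_1)\neq0$ and $|s|\geq s^*\eps^{-n}$, system \eqref{CE} with data $(g,s\sigma,\tau_\eps)$ has no solution.
\end{itemize}
\end{theorem}

\subsection{General strategy and proof of Theorem~\ref{main}}\label{s41}

The proof rests on two estimates, which are established in the following subsections. The first says that $T$ contracts at small amplitude and that the humps interact weakly.

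\begin{proposition}\label{upper}
There are $C_1,\gamma>0$ such that, for all $\eps\in\mathopen]0,d_0/8\mathclose[$, $|s|\leq1$, $u\in\mathcal C$ and $i=1,\dots,m$,
\[
N_i(Tu)\leq\frac14N_i(u)+C_1\ell_i(u)^3+C_1\eps^\gamma\Bigl(1+\sum_{j=1}^m\bigl(N_j(u)+\ell_j(u)^3\bigr)\Bigr).
\]
\end{proposition}

The second says that $T$ expands at large amplitude.

\begin{proposition}\label{lower}
Fix an index $i$. Let $\eps_k\to0$, $\lambda_k\to+\infty$, $s_k\in\R$ and $u_k\in\mathcal C$, and compute the functionals $\ell_j$ with $\eps=\eps_k$. Suppose that $\eps_k^n|s_k|/\lambda_k$ and $\max_j\ell_j(u_k)/\lambda_k$ are bounded and that
\begin{equation}\label{nontrivial}
\ell_i(u_k)+\eps_k^n|s_k|\,|\sigma(x_i)|\geq\lambda_k .
\end{equation}
Then $\ell_i(T_{\eps_k,s_k}u_k)>2\lambda_k$ for all large $k$.
\end{proposition}

\noindent\textit{Step 1. Choice of the constants.}
Fix $r>0$ with $4c_hC_1r^2\leq1$. There exist $R>r$ and $\eps_1>0$ such that, for $\eps<\eps_1$, $|s|\leq1$, $u\in\mathcal C$ and all $i$,
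\begin{equation}\label{levelR}
\ell_i(u)=\max_j\ell_j(u)=R\quad\Longrightarrow\quad\ell_i(Tu)>R .
\end{equation}
Otherwise, for each large integer $k$ there would be a counterexample with $R=k$ and $\eps<1/k$. Along a subsequence the index $i$ is constant, and Proposition~\ref{lower} with $\lambda_k=k$ gives a contradiction. Next, set
\[
\alpha_0:=2R/c_h,\qquad D:=2(C_1R^3+\alpha_0+1),
\]
and choose $\eps^*\leq\eps_1$ so that, for $\eps<\eps^*$,
\begin{equation}\label{epsstar}
C_1m\eps^\gamma\leq\frac14,\qquad C_1\eps^\gamma(1+mD+mR^3)\leq\min\Bigl\{1,\frac{r}{4c_h}\Bigr\}.
\end{equation}
In Steps 2 and 3 we fix $\eps<\eps^*$ and $|s|\leq1$.

\medskip
\noindent\textit{Step 2. The forbidden levels.}
For $\I\subseteq\{1,\dots,m\}$, take $\xi_\I\in\mathcal C$ equal to $\eps^{-n}$ on $\iota_i(B)$ for $i\in\I$ and to $0$ on $\iota_i(B)$ for $i\notin\I$. Consider the triples $(\vartheta,\alpha,u)\in[0,1]\times[0,\alpha_0]\times\mathcal C$ such that
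\begin{equation}\label{homotopy}
u=\vartheta\,Tu+\alpha\,\xi_\I,\qquad \max_j\ell_j(u)\leq R .
\end{equation}
We claim that:
\begin{itemize}
\item[$(a)$] these triples form a compact set;
\item[$(b)$] $\ell_i(u)\neq r$ if $i\notin\I$ or if $\alpha=0$;
\item[$(c)$] $\ell_i(u)\neq R$ for all $i$, if $\vartheta=1$;
\item[$(d)$] $\alpha\neq\alpha_0$ if $\I\neq\emptyset$.
\end{itemize}
Let $N:=\max_jN_j(u)$. Since $N_j(u)\leq N_j(Tu)+\alpha_0$, Proposition~\ref{upper} and \eqref{epsstar} give
\[
N\leq N/2+C_1R^3+\alpha_0+1,
\]
that is, $N\leq D$. So $(a)$ follows from \eqref{compact}.

In the situation of $(b)$ we have $N_i(u)\leq N_i(Tu)$. If $\ell_i(u)=r$, then Proposition~\ref{upper}, the bound $N\leq D$ and \eqref{epsstar} yield
\[
\frac34N_i(u)\leq C_1r^3+\frac{r}{4c_h}\leq\frac{r}{2c_h}.
\]
Hence $r\leq c_hN_i(u)\leq2r/3$, which is absurd.

If $\vartheta=1$, then $\ell_i(u)\geq\ell_i(Tu)$, so $(c)$ follows from \eqref{levelR}. Finally, $R\geq\ell_i(u)\geq\alpha c_h$ for $i\in\I$, which gives $(d)$.

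\medskip
\noindent\textit{Step 3. Computation of the index.}
By $(a)$ and $(b)$, the homotopy $\vartheta T$ is admissible on $\Omega^\emptyset$, a set which contains $0$. For $\I\neq\emptyset$, by $(a)$, $(b)$ and $(c)$, the homotopy $T+\alpha\xi_\I$ is admissible on $\Omega^\I$, and by $(d)$ it has no fixed point there for $\alpha=\alpha_0$. Therefore
\[
\ind(T,\Omega^\emptyset)=1,\qquad \ind(T,\Omega^\I)=0\quad\text{for }\I\neq\emptyset .
\]
By $(a)$, $(b)$ and $(c)$ with $\vartheta=1$ and $\alpha=0$, the index is defined on each $\Lambda^\J$, and every fixed point in $\Omega^\I$ belongs to some $\Lambda^\J$ with $\J\subseteq\I$. Additivity gives $\ind(T,\Omega^\I)=\sum_{\J\subseteq\I}\ind(T,\Lambda^\J)$. By inclusion--exclusion, as in \cite[Lemma~B.1]{FZ},
\begin{equation}\label{index}
\ind(T,\Lambda^\I)=\sum_{\J\subseteq\I}(-1)^{\#(\I\setminus\J)}\ind(T,\Omega^\J)=(-1)^{\#\I}.
\end{equation}
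So each $\Lambda^\I$ contains a fixed point. In view of \eqref{zero}, this proves $(i)$.

\medskip
\noindent\textit{Step 4. Nonexistence.}
Suppose that $\sigma(x_1)\neq0$. For a fixed point $u$ of $T_{\eps,s}$, with $s\in\R$ arbitrary, set
\[
\lambda:=\max_j\bigl(\ell_j(u)+\eps^n|s|\,|\sigma(x_j)|\bigr).
\]
We claim that, after decreasing $\eps^*$, there is $\lambda^*$ such that $\lambda<\lambda^*$ whenever $\eps<\eps^*$. If not, there is a sequence of fixed points $u_k$ with $\eps_k\to0$ and $\lambda_k\to+\infty$, for which the maximum is attained at a fixed index $i$. Since $\eps_k^n|s_k|/\lambda_k\leq1/|\sigma(x_1)|$, Proposition~\ref{lower} applies. It gives $\ell_i(u_k)>2\lambda_k$, contrary to the definition of $\lambda_k$. Thus $(ii)$ holds with $s^*:=\lambda^*/|\sigma(x_1)|$.
\qed

\subsection{Proof of Proposition~\ref{upper}}\label{s42}

Write $A_u=s\sigma+\sum_jA_j$, where $A_j=LW_j$ and $PW_j$ is the restriction of $\kappa u\,d\tau_\eps$ to $\iota_j(B)$. This source is bounded by $C\eps^{-n-1}v_j(y)|\nabla h(y)|$ at the point $\iota_j(y)$. Set
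\[
Q_j:=\bigl\|v_j|\nabla h|\bigr\|_{L^{2n/3}(B)},
\]
so that the source has $L^1$-norm at most $C\eps^{-1}Q_j$. By \eqref{kernel},
\[
|A_j|(\iota_j(y))\leq C\eps^{-n}\int_B|y-y'|^{1-n}v_j(y')|\nabla h(y')|\,dy'\qquad\text{for }|y|\leq8 .
\]
The Hardy--Littlewood--Sobolev inequality then gives
\begin{equation}\label{near}
\bigl\||A_j|\circ\iota_j\bigr\|_{L^{2n}(\{|y|\leq8\})}\leq C\eps^{-n}Q_j .
\end{equation}
Away from the hump, Lemma~\ref{vector} gives
\begin{equation}\label{far}
|A_j(x')|\leq C\eps^{-1}Q_j\,d(x',x_j)^{1-n}\qquad\text{for }x'\in K,\;\ d(x',x_j)\geq8\eps,
\end{equation}
and $|A_j|\leq C\eps^{-1}Q_j\,\omega$ outside $K$.

Fix $x\in\iota_i(B)$ and consider $J_j:=\int_Kd(x,x')^{2-n}|A_j(x')|^2\,dx'$. Let first $j=i$. On the region $d(x',x_i)\leq8\eps$ we use \eqref{near} and H\"older's inequality, noting that $|y|^{2-n}\in L^{n/(n-1)}_{\rm loc}$. On the remaining region we use \eqref{far} and $d(x,x')\geq d(x',x_i)/2$. We obtain
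\[
J_i\leq C\eps^{2-2n}Q_i^2+C\eps^{-2}Q_i^2\int_{K\setminus B[x_i,8\eps]}d(x',x_i)^{4-3n}\,dx'\leq C\eps^{2-2n}Q_i^2 .
\]
Let now $j\neq i$. On $B[x_j,d_0]$ the kernel is bounded, and $|A_j|^2$ has integral at most $C\eps^{-n}Q_j^2$ there, by \eqref{near} and \eqref{far}. On the rest of $K$ we have $|A_j|^2\leq C\eps^{-2}Q_j^2$. Hence $J_j\leq C\eps^{-n}Q_j^2$.

We insert these bounds in Lemma~\ref{lich}~$(iii)$. Its constant is independent of $\eps$, since $\tau_\eps\geq\tau_0e^{-t}$ in cases $(C)$ and $(H)$. Multiplying by $\eps^{2n-2}$ and using $q+2=q(2n-2)/n$, we get
\[
N_i(Tu)^{\frac{2n-2}{n}}\leq C\Bigl(Q_i^2+\eps^{n-2}\Bigl(1+\sum_jQ_j^2\Bigr)\Bigr).
\]
With $\gamma:=n(n-2)/(2n-2)$, this gives
\[
N_i(Tu)\leq CQ_i^{\frac n{n-1}}+C\eps^\gamma\Bigl(1+\sum_jQ_j^{\frac n{n-1}}\Bigr).
\]
Finally, $Q_j^{2n/3}\leq CN_j(u)^{2n/3-1}\ell_j(u)$, which means that
\[
Q_j^{\frac n{n-1}}\leq C\,N_j(u)^{1-\theta}\bigl(\ell_j(u)^3\bigr)^\theta,\qquad\theta:=\frac1{2n-2}.
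\]
Young's inequality concludes the proof.
\qed

\subsection{A linear inequality and the choice of the hump}\label{s43}

In this subsection we work in $\R^n$ and identify vectors with $1$-forms. We denote the Euclidean operators by $L_0$ and $P_0=\Delta+(1-2/n)\nabla\dv$.

\begin{lemma}\label{field}
If $\beta$ is small enough, depending on $n$, there exist a smooth gradient field $X$ on $\R^n$ and a function $\zeta\in C_c^\infty(\R^n)$ such that:
\begin{itemize}
\item[$(i)$] $\dv X=\zeta$, and $X=O(|y|^{1-n})$, $\nabla X=O(|y|^{-n})$ at infinity;
\item[$(ii)$] $\nabla\zeta$ has compact support in $U$, and $\int\zeta\,l\,dy=0$ for every affine function $l$;
\item[$(iii)$] $X\cdot\nabla f\geq\frac12|\nabla f|$ on $\R^n$, and $X\cdot\nabla f>0$ on $U$.
\end{itemize}
In particular, $\{\nabla f\neq0\}=U$.
\end{lemma}

\begin{proof}
Let $\zeta_\beta$ be smooth and non-increasing, equal to $n$ on $[0,1-\beta/2]$ and to $0$ on $[1+\beta/2,+\infty\mathclose[$. The radial field
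\[
E_\beta(y):=\frac{y}{|y|^n}\int_0^{|y|}\zeta_\beta(\varrho)\varrho^{n-1}\,d\varrho
\]
is a smooth gradient with divergence $\zeta_\beta(|y|)$. As $\beta\to0$ it converges uniformly to $E_0(y):=y/\max\{1,|y|\}^n$. For $\beta\geq0$ set
\[
X_\beta(y):=E_\beta(y-c_{-1})-2E_\beta(y)+E_\beta(y-c_1).
\]
For $\beta>0$, the field $X:=X_\beta$ and $\zeta:=\dv X$ satisfy $(i)$. They also satisfy $(ii)$, since $\int\zeta\,l\,dy$ is a multiple of $l(c_{-1})-2l(c_0)+l(c_1)=0$.

For $(iii)$, let $|y-c_k|=1$ and $\nu:=y-c_k$. Then $\nu\cdot E_0(y-c_k)=1$. If $|c_j-c_k|=2$, then $\varrho:=|y-c_j|\in[1,3]$ and
\[
\nu\cdot E_0(y-c_j)=\frac{\varrho^2-3}{2\varrho^n}\leq\frac19 .
\]
Here we used $n\geq3$ and the fact that $(\varrho^2-3)/(2\varrho^3)$ increases on $[1,3]$. If $|c_j-c_k|=4$, then $|E_0(y-c_j)|\leq3^{1-n}\leq1/9$. Consequently
\[
\nu\cdot X_0\geq1-\frac29-\frac19=\frac23\quad\text{for }k=\pm1,\qquad
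\nu\cdot X_0\leq-2+\frac29\quad\text{for }k=0 .
\]
Put $\nu_k:=(y-c_k)/|y-c_k|$. By continuity and uniform convergence, for small $\beta$ we have $X\cdot\nu_{\pm1}\geq1/2$ on $U_{\pm1}$ and $X\cdot\nu_0\leq-1/2$ on $U_0$. By the choice of the signs in $f$,
\[
X\cdot\nabla f\geq\frac12\sum_k|\chi'(|y-c_k|)|\geq\frac12|\nabla f|,
\]
and the sum is positive on $U$.
\end{proof}

We fix such a $\beta$, together with $\chi$, $X$ and $\zeta$. Let $\Gamma$ be the Kelvin fundamental matrix of the elliptic operator $P_0$, which is homogeneous of degree $2-n$. For an $\R^n$-valued measure $\mu$ supported in $B$, the field $V_\mu:=\Gamma*\mu\in W^{1,1}_{\rm loc}$ solves $P_0V=\mu$. By Liouville's theorem, it is the only solution which tends to $0$ at infinity. We denote by $\|\mu\|$ the total variation and set
\[
\langle\mu,X\rangle:=\int X\cdot d\mu,\qquad
\mathcal M:=\{\mu\colon\operatorname{supp}\mu\subseteq B,\;\ \|\mu\|\leq2\langle\mu,X\rangle\}.
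\]
The cone $\mathcal M$ is closed under weak$^*$ limits, since the total variation is lower semicontinuous.

\begin{lemma}\label{linear}
There is $c_*=c_*(n)>0$ such that, for every $\mu\in\mathcal M$ and every constant symmetric trace-free matrix $S$,
\[
\int_U|S+L_0V_\mu|\,|\nabla f|\,dy\geq c_*\bigl(\langle\mu,X\rangle+|S|\bigr).
\]
\end{lemma}

\begin{proof}
Otherwise there are $\mu_k\in\mathcal M$ and $S_k$, with $\langle\mu_k,X\rangle+|S_k|=1$, for which the integral tends to $0$. Since $\|\mu_k\|\leq2$, we may assume that $\mu_k\to\mu\in\mathcal M$ weakly$^*$ and $S_k\to S$. Then $\langle\mu,X\rangle+|S|=1$, and $V_{\mu_k}\to V_\mu$ as distributions. As $|\nabla f|>0$ on $U$, it follows that $S+L_0V_\mu=0$ in $U$.

Thus $V_\mu+\frac12Sy$ is a conformal Killing field on $U$. Since $U$ is connected and $n\geq3$, it is the restriction of a conformal Killing field $Z$ of $\R^n$, which is a polynomial of degree at most two. In particular $\dv Z$ is affine.

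Because $X$ is a gradient, $P_0X=2\kappa\nabla\zeta$. We test $P_0V_\mu=\mu$ against $X$. The terms at infinity vanish, since $V_\mu=O(|y|^{2-n})$ and $\nabla V_\mu=O(|y|^{1-n})$. By Lemma~\ref{field}~$(ii)$ and $\dv(Sy)=0$,
\[
\langle\mu,X\rangle=2\kappa\int V_\mu\cdot\nabla\zeta\,dy
=2\kappa\int\Bigl(Z-\frac12Sy\Bigr)\cdot\nabla\zeta\,dy=-2\kappa\int\zeta\dv Z\,dy=0 .
\]
Hence $\mu=0$, by the definition of $\mathcal M$. Then $V_\mu=0$ and so $S=0$, a contradiction.
\end{proof}

We complete the definition of the hump by fixing an odd integer
\begin{equation}\label{t}
t>\frac{4}{c_*\sqrt\kappa}.
\end{equation}

\begin{remark}
Lemma~\ref{linear} would be false for a single shell. A uniform radial measure on its outer sphere generates a multiple of $y$ inside that sphere, and so $L_0V_\mu=0$ on the shell. The three shells allow $\zeta$ to annihilate all affine functions.
\hfill$\lhd$
\end{remark}

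\subsection{Proof of Proposition~\ref{lower}}\label{s44}

Write $T_k:=T_{\eps_k,s_k}$ and suppose, by contradiction, that along a subsequence
\begin{equation}\label{contra}
\ell_i(T_ku_k)\leq2\lambda_k .
\end{equation}
We pass to further subsequences without mention.

\medskip
\noindent\textit{Rescaling.}
We identify tensors near $x_i$ with their components in normal coordinates. For $|y|<d_0/\eps_k$, define
\begin{gather*}
g_k(y):=g(\eps_ky),\qquad V_k(y):=\frac{\eps_k^{n-1}}{\lambda_k}W_{u_k}(\eps_ky),\qquad
S_k(y):=\frac{\eps_k^ns_k}{\lambda_k}\sigma(\eps_ky),\\
\mathcal A_k(y):=\frac{\eps_k^n}{\lambda_k}A_{u_k}(\eps_ky),\qquad
\mu_k(y):=\frac{\kappa\,\eps_k^n}{\lambda_k}u_k(\eps_ky)\nabla h(y).
\end{gather*}
Then $g_k\to g_{\rm eucl}$ in $C^\infty_{\rm loc}$ and
\[
P_{g_k}V_k=\mu_k,\qquad \mathcal A_k=S_k+L_{g_k}V_k,\qquad \|\mu_k\|_{L^1}=\kappa\,\ell_i(u_k)/\lambda_k\leq C .
\]
We may assume that $S_k$ converges locally uniformly to a constant symmetric trace-free matrix $S$, and that $\mu_k\to\mu$ weakly$^*$ as measures. By \eqref{hb} and Lemma~\ref{field}~$(iii)$ we have $\mu_k\in\mathcal M$, and hence $\mu\in\mathcal M$. Moreover, \eqref{nontrivial} gives $\langle\mu_k,X\rangle+|S_k(0)|\geq\kappa/2$. Therefore
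\begin{equation}\label{mass}
\langle\mu,X\rangle+|S|\geq\kappa/2 .
\end{equation}

\medskip
\noindent\textit{The limit of the vector equation.}
The sources carried by the other humps lie at distance at least $d_0$ from $B[x_i,d_0]$ and have $L^1$-norm at most $C\lambda_k/\eps_k$. So \eqref{kernel} gives
\[
|V_k|\leq C\,|y|^{2-n}*|\mu_k|+C\eps_k^{n-2},\qquad
|\partial V_k|\leq C\,|y|^{1-n}*|\mu_k|+C\eps_k^{n-1}.
\]
Fix $1<p<n/(n-1)$. Then $(V_k)$ is bounded in $W^{1,p}_{\rm loc}(\R^n)$, and we may assume that $V_k\to V$ in $L^p_{\rm loc}$, with $V=O(|y|^{2-n})$ at infinity.

On each ball, $L^1$ embeds compactly in $W^{-1,p}$, since the exponent conjugate to $p$ exceeds $n$. Hence $\mu_k\to\mu$ in $W^{-1,p}_{\rm loc}$. Also $(P_0-P_{g_k})V_k\to0$ in $W^{-1,p}_{\rm loc}$. Thus $P_0V_k\to\mu$ in that space. We apply the interior estimate
\[
\|\tilde V\|_{W^{1,p}(B')}\leq C\bigl(\|P_0\tilde V\|_{W^{-1,p}(B'')}+\|\tilde V\|_{L^p(B'')}\bigr),\qquad B'\Subset B'',
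\]
to $\tilde V=V_k-V_l$, and conclude that $V_k\to V$ in $W^{1,p}_{\rm loc}$. As $P_0V=\mu$ and $V$ decays, $V=V_\mu$. So $\mathcal A_k\to\mathcal A:=S+L_0V_\mu$ strongly in $L^1(B)$. By Lemma~\ref{linear} and \eqref{mass},
\begin{equation}\label{below}
\int_U|\mathcal A|\,|\nabla f|\,dy\geq c_*\kappa/2 .
\end{equation}

\medskip
\noindent\textit{The limit of the Lichnerowicz equation.}
By \eqref{nontrivial} and \eqref{zero}, the function $\varphi_k:=\Phi(|A_{u_k}|^2)$ is positive. Its rescaling $\psi_k(y):=\eps_k^{(n-2)/2}\varphi_k(\eps_ky)$ satisfies
\[
-a\Delta_{g_k}\psi_k+\Scal_{g_k}\psi_k+\kappa h^2\psi_k^{q-1}=\lambda_k^2|\mathcal A_k|^2\psi_k^{-q-1}.
\]
Set $z_k:=(\psi_k^q/\lambda_k)^{2/n}$, so that
\[
\psi_k^{q-2}=\lambda_k^{2/n}z_k,\qquad\lambda_k^2\psi_k^{-q-2}=\lambda_k^{2/n}z_k^{1-n}.
\]
Let $U':=\{\nabla h\neq0\}$. Since $\nabla f\neq0$ on $U$, \eqref{hb} shows that $U'$ is an open subset of $U$ of full measure. Inequality \eqref{contra} reads $\int z_k^{n/2}|\nabla h|\,dy\leq2$. As $n/2>1$, we may assume that $z_k$ converges weakly in $L^{n/2}(U',|\nabla h|\,dy)$ to some $z\geq0$ with
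\begin{equation}\label{z}
\int_{U'}z^{n/2}|\nabla h|\,dy\leq2 .
\end{equation}

Let $\eta\in C_c^\infty(U')$. In the next three formulas, norms and integrals refer to $g_k$. We have
\[
-\int\frac{\eta^2}{\psi_k}\Delta_{g_k}\psi_k
=\int\Bigl(2\eta\,\frac{\nabla\eta\cdot\nabla\psi_k}{\psi_k}-\eta^2\frac{|\nabla\psi_k|^2}{\psi_k^2}\Bigr)\leq\int|\nabla\eta|^2 .
\]
Multiplying the equation by $\lambda_k^{-2/n}\eta^2/\psi_k$ and integrating, we thus find
\[
\int\eta^2|\mathcal A_k|^2z_k^{1-n}\leq\kappa\int\eta^2h^2z_k+C_\eta\lambda_k^{-2/n}.
\]
By H\"older's inequality,
\[
\int\eta^2|\mathcal A_k|^{2/n}\leq\Bigl(\kappa\int\eta^2h^2z_k+C_\eta\lambda_k^{-2/n}\Bigr)^{1/n}\Bigl(\int\eta^2z_k\Bigr)^{(n-1)/n}.
\]
We let $k\to\infty$, using the strong convergence of $\mathcal A_k$ and the weak convergence of $z_k$:
\[
\int\eta^2|\mathcal A|^{2/n}\,dy\leq\Bigl(\kappa\int\eta^2h^2z\,dy\Bigr)^{1/n}\Bigl(\int\eta^2z\,dy\Bigr)^{(n-1)/n}.
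\]
Now let $\eta^2$ run through an approximate identity centered at a Lebesgue point of $|\mathcal A|^{2/n}$ and $z$. This gives
\[
|\mathcal A|\leq\sqrt\kappa\,|h|\,z^{n/2}\qquad\text{a.e.\ in }U' .
\]
Since $t|h||\nabla f|\leq|\nabla h|$ by \eqref{hb}, we deduce from \eqref{below} and \eqref{z} that
\[
\frac{t\,c_*\kappa}{2}\leq t\int_{U'}|\mathcal A|\,|\nabla f|\,dy\leq\sqrt\kappa\int_{U'}z^{n/2}|\nabla h|\,dy\leq2\sqrt\kappa .
\]
This contradicts \eqref{t}.
\qed

\section{Related results}\label{s5}

As in \cite{FZ}, the nonzero indices make the solutions stable. In particular, it is not essential that $\tau$ be constant outside the humps.

\begin{proposition}\label{stable}
Assume $(C)$ and fix $\eps<\eps^*$. Let $(g',\sigma',\tau')$ be smooth data, with $\sigma'$ a TT-tensor for $g'$. If they are sufficiently close to $(g,\sigma,\tau_\eps)$ in $C^2\times C^0\times C^1$, then the corresponding system \eqref{CE} has at least $2^m-1$ solutions.
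\end{proposition}

\begin{proof}
Here $K=M$ and $T=T_{\eps,1}$. Fix $p>n$. The operator $P_{g'}\colon W^{2,p}\to L^p$ depends continuously on $g'\in C^2$, so it is invertible for $g'$ near $g$. Also $\tau'>0$. Hence the construction of Section~\ref{s3} gives tensors $A'_u$ and a completely continuous map $T'\colon\mathcal C\to\mathcal C$, whose nonzero fixed points are solutions for the new data.

For $\I\neq\emptyset$, choose a bounded relatively open neighborhood $\mathcal O$ of the fixed points of $T$ in $\Lambda^\I$, with $\overline{\mathcal O}\subseteq\Lambda^\I$. We claim that $T'\to T$ uniformly on $\overline{\mathcal O}$ as the data converge.

Take a convergent sequence of data and any $u_k\in\overline{\mathcal O}$. Along a subsequence, $u_k\to u$ weakly$^*$ in $L^\infty$, and $A_{u_k}$ converges uniformly to a H\"older continuous tensor $A$. The perturbed tensors $A'_{u_k}$ have the same uniform limit. We have $\dv A=\kappa u\,d\tau_\eps$ and $\ell_i(u)\geq r$ for $i\in\I$, so $A\not\equiv0$. By Lemma~\ref{lich}~$(ii)$, both $Tu_k$ and $T'u_k$ converge to $\Phi(|A|^2)^q$. This proves the claim.

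Since $\inf_{\partial\mathcal O}\|u-Tu\|_\infty>0$, formula \eqref{index} gives $\ind(T',\mathcal O)=(-1)^{\#\I}$ for nearby data. So $T'$ has a fixed point in each $\Lambda^\I$ with $\I\neq\emptyset$.
\end{proof}

Theorem~\ref{th1} now follows from Theorem~\ref{main} and Proposition~\ref{stable}, where we choose $x_1$ with $\sigma(x_1)\neq0$ if $\sigma\not\equiv0$.

Smallness of $\|d\tau/\tau\|_{L^n}$ guarantees existence for every $\sigma\not\equiv0$ (see \cite{DGH}). The exponent $n$ cannot be lowered, for any metric.

\begin{corollary}
Assume $(C)$ and let $1\leq p<n$. The function $\tau$ in Theorem~\ref{th1} can be chosen with $\|\tau-\tau_0\|_{W^{1,p}}$ and $\|d\tau/\tau\|_{L^p}$ arbitrarily small, and with $\max\tau/\min\tau$ bounded by a constant which depends only on $n$.
\end{corollary}

\begin{proof}
For $\tau=\tau_\eps$ both norms are $O(\eps^{n/p-1})$, and $\tau_0e^{-t}\leq\tau_\eps\leq\tau_0e^t$.
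\end{proof}

The last result concerns nonexistence for a prescribed TT-tensor, and the limit equation.

\begin{corollary}
Assume $(C)$.
\begin{itemize}
\item[$(i)$] For every smooth TT-tensor $\sigma\not\equiv0$ there is a smooth $\tau>0$ for which \eqref{CE} has no solution.
\item[$(ii)$] There is a smooth $\tau>0$ for which the limit equation
\begin{equation}\label{limit}
\dv LW=\alpha\sqrt\kappa\,|LW|\,\frac{d\tau}{\tau}
\end{equation}
with $\alpha=1$ has a nonzero solution.
\end{itemize}
\end{corollary}

\begin{proof}
For $s>0$, the pair $(\varphi,W)$ is a solution for $(g,s\sigma,\tau)$ if and only if $(s^{-2/(q+2)}\varphi,s^{-1}W)$ is a solution for $(g,\sigma,s^{1/(n-1)}\tau)$. So $(i)$ follows from Theorem~\ref{th1}~$(iii)$.

Nonzero smooth TT-tensors exist on every closed manifold of dimension $n\geq3$ (see \cite{BEM}). Take one, and take $\tau$ as in $(i)$. According to \cite[Theorem~1.1]{DGH}, if $(C)$ holds, $\tau>0$, $\sigma\not\equiv0$ and \eqref{CE} has no solution, then \eqref{limit} has a nonzero solution for some $\alpha\in\mathopen]0,1]$. It remains to replace $\tau$ by $\tau^\alpha$.
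\end{proof}

\appendix
\section{The vector equation and the Lichnerowicz equation}\label{sA}

\begin{proof}[Proof of Lemma~\ref{vector}]
We use the following isomorphism theorems, where $p>n$.
\begin{itemize}
\item In case $(C)$, $P\colon W^{2,p}\to L^p$ is invertible, because it is elliptic and self-adjoint and its kernel consists of the conformal Killing fields.
\item In case $(H)$, $P\colon\rho^\nu C^{2,\alpha}\to\rho^\nu C^{0,\alpha}$ is invertible for $-1<\nu<n$ and $0<\alpha<1$ (see \cite{Le,GS}).
\item In case $(E)$, $P\colon W^{2,p}_{-\nu}\to L^p_{-\nu-2}$ is invertible for $0<\nu<n-2$ (see \cite{Ma05b}). Here the elements of $W^{2,p}_{-\nu}$ are $O(|x|^{-\nu})$ and their gradients are $O(|x|^{-\nu-1})$.
\end{itemize}
By interior estimates, a decaying solution of $PW=0$ belongs to one of these spaces, which gives uniqueness. Take $\nu=3/2$ in case $(H)$ and $\nu=1/2$ in case $(E)$. Then, for smooth $F'$ supported in $K$,
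\begin{equation}\label{smooth}
|P^{-1}F'|\leq C\rho^{1/2}\|F'\|_{C^1},\qquad|\nabla P^{-1}F'|\leq C\rho^{3/2}\|F'\|_{C^1}.
\end{equation}

Let $\mathcal Q$ be a pseudodifferential parametrix of $P$ whose kernel is supported within distance $d_0$ of the diagonal. Then $P\mathcal Q=Id+\mathcal R$, where $\mathcal R$ has a smooth kernel with the same support property. The forms $\mathcal QF$ and $\mathcal RF$ are supported in $K$, and $\|\mathcal RF\|_{C^1}\leq C\|F\|_{L^1}$. The solution is
\[
W=\mathcal QF-P^{-1}\mathcal RF .
\]
Since $\mathcal Q$ and $\nabla\mathcal Q$ have orders $-2$ and $-1$, and $n\geq3$, their kernels are $O(d^{2-n})$ and $O(d^{1-n})$ on $K\times K$. Together with \eqref{smooth}, this gives all the bounds. Finally, $W\in W^{2,p}_{\rm loc}$ by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lich}]
\textit{Comparison.} Let $\varphi_\pm$ be positive $C^2$ functions with $\mathcal E_w(\varphi_-)\leq0\leq\mathcal E_w(\varphi_+)$. Where $\varphi_->\varphi_+$, we have
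\[
a\dv\Bigl(\varphi_+^2\nabla\frac{\varphi_-}{\varphi_+}\Bigr)\geq\varphi_+\varphi_-\Bigl(\kappa\tau^2\bigl(\varphi_-^{q-2}-\varphi_+^{q-2}\bigr)+w\bigl(\varphi_+^{-q-2}-\varphi_-^{-q-2}\bigr)\Bigr)\geq0,
\]
and the last inequality is strict in case $(C)$. By the maximum principle $\varphi_-\leq\varphi_+$, provided that $\limsup\varphi_-/\varphi_+\leq1$ at infinity in the noncompact cases. This gives uniqueness.

\medskip
\noindent\textit{Proof of $(i)$ and $(ii)$ in case $(C)$.} Statement $(i)$ is the case $\tau>0$ of the solvability theorem in \cite{Is,Ma05a}. If $\varphi=\Phi(w)>0$ and $c>0$, then
\[
\mathcal E_w(c\varphi)=\kappa\tau^2(c^{q-1}-c)\varphi^{q-1}+(c-c^{-q-1})w\varphi^{-q-1}.
\]
This is strictly positive for $c>1$ and strictly negative for $c<1$. The strict signs persist under small changes of $(g,\tau,w)$ in $C^2\times C^0\times C^0$. Comparison then gives continuity.

In the exceptional case, let $\psi>0$ be a first eigenfunction of $-a\Delta+\Scal$, whose eigenvalue is non-negative. For each $c>0$ we have $\mathcal E_{w'}(c\psi)>0$ when $w'$ is uniformly small. So $0\leq\Phi(w')\leq c\psi$, which gives continuity at $0$.

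\medskip
\noindent\textit{Proof of $(i)$ and $(ii)$ in cases $(H)$ and $(E)$.} In case $(H)$ there is a smooth $\psi>0$, tending to $1$, such that $\psi^{q-2}g$ has scalar curvature $-n(n-1)$ (see \cite{ACF}). Then $c\psi$ is a subsolution for small $c$ and a supersolution for large $c$. So there is a solution $\varphi$ between two positive constants.

Every such solution tends to $1$. Indeed, take points going to infinity along which $\varphi$ tends to its upper limit. On the unit balls around them, a subsequence converges to a positive solution of $-a\Delta\varphi=n(n-1)(\varphi-\varphi^{q-1})$ on a hyperbolic ball, with a maximum at the center. Hence the upper limit is at most $1$. In the same way, the lower limit is at least $1$.

In case $(E)$, let $\tilde g:=\psi_0^{q-2}g$ and $\tilde w:=\psi_0^{-2q}w$. For $\tilde\varphi:=\varphi/\psi_0$, equation \eqref{L} becomes
\[
-a\Delta_{\tilde g}\tilde\varphi+\kappa\tau^2\tilde\varphi^{q-1}=\tilde w\tilde\varphi^{-q-1}.
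\]
Let $\tilde G$ be the Green operator of $-\Delta_{\tilde g}$. Its kernel is $O(d^{2-n})$, so $\tilde G(\omega^2)$ is bounded and tends to $0$ at infinity. The function $1+\tilde G\tilde w/a$ is a supersolution. The solution of $-a\Delta_{\tilde g}\psi+\kappa\tau^2\psi=0$ with $\psi\to1$ satisfies $0<\psi\leq1$ and is a subsolution. This gives existence.

In both cases the barriers can be chosen uniformly for $w\leq C\omega^2$. Elliptic estimates and uniqueness then give $(ii)$.

\medskip
\noindent\textit{Proof of $(iii)$.} We may assume that $\varphi=\Phi(w)>0$. Since $a=q+2$, the function $z:=\varphi^{q+2}$ satisfies
\[
-\Delta z\leq-a\varphi^{q+1}\Delta\varphi=w-\Scal z-\kappa\tau^2z^{n/(n-1)} .
\]
In cases $(C)$ and $(H)$ it follows that $-\Delta z+z\leq w+C_0$, where $C_0\geq1$ depends only on $n$, $\sup|\Scal|$ and a lower bound for $\tau$. Let $G$ be the minimal Green operator of $-\Delta+1$. The maximum principle gives $z\leq C_0+Gw$. Now $G1\leq1$, and the kernel of $G$ is $O(d^{2-n})$ on $K\times K$. Splitting $w$ into its parts on $K$ and on $M\setminus K$, we obtain $(iii)$.

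In case $(E)$ the same computation gives $-\Delta_{\tilde g}(\tilde\varphi^{q+2})\leq\tilde w$. Hence $\tilde\varphi^{q+2}\leq1+\tilde G\tilde w$, and we conclude by the same splitting.
\end{proof}

\end{document}
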